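\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp smoothing for ZK-type operators]{Sharp microlocal and global smoothing for variable coefficient ZK-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularity produced by the decay of the initial datum for linear Zakharov--Kuznetsov (ZK) equations with variable coefficients. Federico and Tramontana showed that a moment of order $s$ along a bicharacteristic gives $s$ derivatives. For long-range coefficients we prove that it gives $2s$ derivatives, and no more, and we describe the Sobolev wave front set of the solution by a necessary and sufficient condition on the datum. We then allow coefficients with no limit at infinity. If their derivatives are $O(\jb{x_1}^{-\nu})$, each power of the weight gives $2$ derivatives when $\nu>1$ and $6/(5-2\nu)$ derivatives when $0\le\nu<1$. An explicit two-dimensional example shows that the second rate is also sharp. In particular, with no decay of the coefficients the sharp rate is $6/5$.
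\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the regularity at positive times of the solutions of
\begin{equation}\label{CP}
D_tu-Au=0\ \text{ in }(0,T]\times\R^n,\qquad u(0)=u_0,
\end{equation}
where $n\ge2$ and
\[
A=D_1A_2,\qquad A_2=\sum_{i,j}D_ia_{ij}(x)D_j .
\]
The matrix $(a_{ij})$ is always real, symmetric and uniformly positive definite, with entries in $C_b^\infty(\R^n)$. We set $a_2=\sum a_{ij}(x)\xi_i\xi_j$, $a_3=\xi_1a_2$ and $a_0=\xi_1|\xi|^2$, so that $A_0=a_0(D)$ is the linear ZK operator. The bicharacteristic of $a_3$ through a point $(x_0,\xi_0)$, $\xi_0\ne0$, is denoted by $(X(\tau),\Xi(\tau))$. Our results use the following conditions.
\begin{itemize}
\item[(M)] (\emph{Monotonicity}) $\p_{\xi_1}a_3\ge c|\xi|^2$ for some $c>0$.
\item[(L)] (\emph{Long range}) $|\p^\beta(a_{ij}-\delta_{ij})|\le C_\beta\jb x^{-\mu-|\beta|}$ for all $\beta$ and some $\mu>0$.
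\item[(D$_\nu$)] (\emph{Decay of order $\nu\ge0$ in $x_1$}) $|\p^\beta a_{ij}|\le C_\beta\jb{x_1}^{-\nu}$ for all $|\beta|\ge1$.
\end{itemize}
Condition (L) implies (D$_{1+\mu}$), and (D$_0$) imposes nothing.

Federico and Tramontana \cite{FT} assume (L) with $\mu=2$ and the block structure $a_{1j}=\delta_{1j}$. The latter gives $\p_{\xi_1}a_3=a_2+2\xi_1^2$, hence (M). They prove a hierarchy of weighted microlocal estimates \cite[Theorem 1.1]{FT}. They deduce that a moment of order $s$ along the forward bicharacteristic implies $(x_0,\xi_0)\notin WF^s(u(t))$, and that $\jb x^su_0\in L^2$ implies $u(t)\in H^s_{\rm loc}$ \cite[Theorems 1.2 and 1.3]{FT}.

The exchange of decay for regularity goes back to Kato's work on the KdV equation \cite{Ka}. Two derivatives per power of the weight are gained for one-dimensional equations of KdV type \cite{CKS1,Cai}, and for the ZK equation with constant coefficients, where a one-sided weight of order $s$ gives $\lfloor 2s\rfloor$ derivatives \cite{LP,MR}. The microlocal theory for Schr\"odinger equations began with Craig, Kappeler and Strauss \cite{CKS2}; see also Doi's abstract framework \cite{Doi}. Necessary and sufficient conditions in that case are due to Hassell and Wunsch \cite{HW} and to Nakamura \cite{N1,N2}. For variable coefficient operators of higher order in several dimensions, time-averaged smoothing estimates are proved in \cite{Ch,FT2}, and microlocal analytic smoothing in \cite{Ta}.

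We say that $u_0\in L^2$ has a \emph{moment of order $s\ge0$ along the forward bicharacteristic} from $(x_0,\xi_0)$ if $\Op(q)u_0\in L^2$ for some scattering symbol $q\in S(\jb x^s)$ (see Section \ref{s:pre}) such that
\begin{equation}\label{mom}
|q(X(\tau),\lambda\Xi(\tau))|\ge c\jb{X(\tau)}^s\qquad\text{for all large $\tau$ and $\lambda$}.
\end{equation}
This follows from the finite moment condition of \cite[Section 5]{FT}, and also from $\jb x^su_0\in L^2$.

\begin{theorem}\label{T1}
Assume {\rm(M)} and {\rm(L)}. Let $u_0\in L^2$ have a moment of order $s$ along the forward bicharacteristic from $(x_0,\xi_0)$, and let $\eps>0$. There is $\chi\in S(1)$, equal to $1$ near the points $(X(\tau),\lambda\Xi(\tau))$ with $\tau\ge0$ and $\lambda$ large, such that for all $0\le\theta\le s$
\begin{align*}
{\rm(i)}\quad&\sup_{0<t\le T}t^\theta\big\|\Op\big(\chi\jb x^{s-\theta}\jb\xi^{2\theta}\big)u(t)\big\|<\infty,\\
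{\rm(ii)}\quad&\int_0^Tt^{2\theta}\big\|\Op\big(\chi\jb x^{s-\theta-1/2}\jb\xi^{2\theta+1}\big)u(t)\big\|^2dt<\infty,
\end{align*}
where $-1/2$ is replaced by $-1/2-\eps$ if $\theta=s$. In particular $(x_0,\xi_0)\notin WF^{2s}(u(t))$ for $0<t\le T$.

Moreover, for every $(x_0,\xi_0)$, $s$ and $t$ there is a datum with $\jb x^su_0\in L^2$ and $(x_0,\xi_0)\in WF^\sigma(u(t))$ for all $\sigma>2s$.
\end{theorem}

In this notation, \cite[Theorem 1.1]{FT} has $\jb\xi^\theta$ in place of $\jb\xi^{2\theta}$, for a discrete set of values of $\theta$. That theorem also allows symbols of type $(\rho,\delta)$. We only use the standard scattering class, which is the one in their definition of finite moments.

The next result replaces the sufficient condition by an exact one. Define
\begin{equation}\label{defW}
W_0=\tau a_0(\xi),\qquad W_{j+1}(\tau,\xi)=\int_0^\tau a_3(\nabla_\xi W_j(\tau',\xi),\xi)\,d\tau',\qquad W=W_J,
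\end{equation}
where $J\ge0$ is the least integer with $(J+1)\mu>1$. A point is \emph{forward nontrapped} if its bicharacteristic exists for all $\tau\ge0$ and $|X(\tau)|\to\infty$. Under (M) and (L) all points are.

\begin{theorem}\label{T2}
Assume only {\rm(L)}. Let $u\in C([0,T];H^{-N})$ solve \eqref{CP} and let $(x_0,\xi_0)$ be forward nontrapped. Then
\[
(x_+,\xi_+)=\lim_{\tau\to+\infty}\big(X(\tau)-\nabla_\xi W(\tau,\Xi(\tau)),\,\Xi(\tau)\big)
\]
exists, and for all $\sigma\in\R$ and $0<t\le T$
\[
(x_0,\xi_0)\in WF^\sigma(u(t))\iff(x_+,\xi_+)\in WF^\sigma\big(e^{iW(t,D)}u_0\big).
\]
\end{theorem}

If $\mu>1$, as in \cite{FT}, then $e^{iW(t,D)}=e^{itA_0}$. The singularities are thus exactly those of the free solution, pulled back by the classical scattering map.

It is natural to ask whether the gain $2s$ needs any decay of the coefficients. It does, but a smaller gain survives without decay. Let $\Omega_a=\{x_1>a\}$, and let $\jb{x_1}_+\ge1$ be a smooth function equal to $1$ for $x_1\le1$ and to $x_1$ for $x_1\ge2$. For real $r\le\sigma$ put
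\[
s_\nu(r,\sigma)=\frac{\sigma-r}2+\frac{(1-\nu)_+}3\big(\max\{\sigma,1\}-\min\{r,1\}\big).
\]

\begin{theorem}\label{T3}
Assume {\rm(M)} and {\rm(D$_\nu$)}, $\nu\ne1$. Let $r<\sigma$ and $s\ge s_\nu(r,\sigma)$, with strict inequality if $\nu<1$ and $\sigma=1$. If $\jb{x_1}_+^su_0\in H^r$, then \eqref{CP} has a solution that belongs to $C([0,T];H^r(\Omega_a))$ for every $a\in\R$, and
\[
\|u(t)\|_{H^\sigma(\Omega_a)}\le C_{a,t}\|\jb{x_1}_+^su_0\|_{H^r},\qquad0<t\le T.
\]
\end{theorem}

The solution is obtained by continuity from data in $C_c^\infty$. For $\nu>1$ it is the unique solution in $C([0,T];H^r(\R^n))$. With $\kappa=6/(5-2\nu)$, the theorem gives for $s>0$
\[
\begin{array}{lll}
\jb{x_1}_+^su_0\in L^2\ \Rightarrow\ u(t)\in H^{2s}_{\rm loc}&&\text{if }\nu>1,\\[2pt]
\jb{x_1}_+^su_0\in L^2\ \Rightarrow\ u(t)\in H^{\kappa s}_{\rm loc}&&\text{if }\nu<1\text{ and }\kappa s>1,\\[2pt]
\jb{x_1}_+^su_0\in H^1\ \Rightarrow\ u(t)\in H^{1+\kappa s}_{\rm loc}&&\text{if }\nu<1.
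\end{array}
\]
Since $\kappa\ge6/5$, for $s>5/6$ the gain exceeds that of \cite{FT} even when the coefficients do not decay at all. For $\nu=1$, any $s>(\sigma-r)/2$ is admissible, because (D$_1$) implies (D$_\nu$) for $\nu<1$. The exponent $s_\nu$ is optimal in the whole range.

\begin{theorem}\label{T4}
Let $n=2$ and $0\le\nu<1$. There is $g\in C_b^\infty(\R^2)$, with $|g-1|\le1/2$ and $|\p^\beta g|\le C_\beta\jb x^{-\nu|\beta|}$, such that the following holds for $A=D_1(D_1^2+D_2gD_2)$, for all $t>0$ and all $r\le\sigma$.
\begin{itemize}
\item[(i)] If $0\le s<s_\nu(r,\sigma)$, the ratio $\|u(t)\|_{H^\sigma(\Omega_0)}/\|\jb x^su_0\|_{H^r}$ is unbounded as $u_0$ ranges over $C_c^\infty$.
\item[(ii)] If $\sigma\ge1$ and $0\le s<s_\nu(r,\sigma)-1$, the same is true with $\Omega_0$ replaced by the unit disc.
\end{itemize}
\end{theorem}

This operator has the block structure of \cite{FT}. By the closed graph theorem, for $s>1/3$ and $\sigma>\kappa(s+1)$ there is a datum with $\jb x^su_0\in L^2$ and $u(t)\notin H^\sigma_{\rm loc}$. So the local gain $2s$ fails for every $\nu<1$.

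The exponent can be guessed from the flow. The symbol $a_3$ is conserved, $\dot X_1\approx|\Xi|^2$, and $|\dot\Xi|\lesssim\jb{X_1}^{-\nu}|a_3|$. A ray that spends unit time in $0\le x_1\le R$ has $|\Xi|^2\lesssim R$ somewhere, so $|a_3|\lesssim R^{3/2}$. Along it $|\Xi|^3$ varies by $O(|a_3|R^{(1-\nu)_+})$, hence $|\Xi|\lesssim R^{1/2+(1-\nu)_+/3}$. We prove Theorem \ref{T3} by energy estimates with Kato's exponential weights, in which $\p_tu$ plays the role of $a_3$. For Theorem \ref{T4} we design a medium in which this frequency growth takes place. Theorem \ref{T1} uses the commutator method with nested cutoffs of \cite{CKS2,FT}, with a time-dependent weight. The proof of Theorem \ref{T2} adapts to third order operators Nakamura's method of conjugating by a modified free propagator \cite{N2}. The iteration \eqref{defW} comes from long-range scattering theory \cite{Y}.

Section \ref{s:pre} recalls the calculus and Section \ref{s:flow} studies the bicharacteristics. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s:micro}. Theorem \ref{T3} is proved in Section \ref{s:glob}, which is independent of the preceding sections, and Theorem \ref{T4} in Section \ref{s:opt}. Section \ref{s:fut} lists what is left open.

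\medskip
\textbf{Notation.} We write $D=-i\p$, $x=(x_1,x')$ and $\hat\xi=\xi/|\xi|$. The norms of $L^2$ and $H^k$ are $\|\cdot\|$ and $\|\cdot\|_k$, and $H^\infty=\bigcap_kH^k$. The space $H^k(\Omega)$ has the restriction norm. The Hamilton vector field of $a_3$ is $H$.

\section{Preliminaries}\label{s:pre}

\subsection{The scattering calculus}
Let $m=\jb x^k\jb\xi^l(\jb x+t\jb\xi^2)^\theta$, with $0\le t\le T$. The class $S(m)$ consists of the symbols with $|\p_x^\beta\p_\xi^\alpha b|\le C_{\alpha\beta}\,m\jb x^{-|\beta|}\jb\xi^{-|\alpha|}$, and $\Op(b)=b(x,D)$. We use the calculus of \cite[Sections 18.4--18.6]{Ho}. Each further term of an asymptotic expansion gains $\jb x^{-1}\jb\xi^{-1}$, and all constants are uniform in $t$. If $b,b'\in S(m)$ and $|b'|\ge cm$ on $\supp b$, a parametrix gives
\begin{equation}\label{ell}
\|\Op(b)u\|\lesssim\|\Op(b')u\|+\|u\|.
\end{equation}
Suppose that $0\le b\in S(m^2\jb x\jb\xi)$ or that $b\in S(m^2)$. If $\chi\in S(1)$ equals $1$ on $\supp b$, then
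\begin{equation}\label{gar}
\re(\Op(b)u,u)\ge-C\|\Op(\chi m)u\|^2-C\|u\|^2 .
\end{equation}
In the first case this is the sharp G\aa rding inequality, localized by means of \eqref{ell}.

\subsection{Microlocal analysis}
We write $\Op_h(b)=b(x,hD)$ and refer to \cite{Z} for the semiclassical calculus. Let $f\in H^{-N}$. If $b,b'$ are bounded in $C_c^\infty(\R^{2n})$ and $|b'|\ge c$ on $\supp b$, then
\begin{equation}\label{hell}
\|\Op_h(b)f\|\lesssim\|\Op_h(b')f\|+O(h^\infty).
\end{equation}
Moreover, $(x_0,\xi_0)\notin WF^\sigma(f)$ if and only if there is $\chi\in C_c^\infty(\R^{2n})$ with $\chi(x_0,\xi_0)\ne0$ and
\begin{equation}\label{wf}
\int_0^1h^{-2\sigma}\|\Op_h(\chi)f\|^2\,\frac{dh}h<\infty .
\end{equation}
For operators $\chi_2(hD)\chi_1(x)$ this is Plancherel's theorem, and \eqref{hell} gives the general case.

\section{The bicharacteristic flow}\label{s:flow}

We assume (L) throughout this section.

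\subsection{Behavior at infinity}
The argument of the first lemma is that of \cite[Lemma 4.1]{FT}.

\begin{lemma}\label{L:flow}
If $(x_0,\xi_0)$ is forward nontrapped, then $\Xi(\tau)\to\xi_+\ne0$ and $X(\tau)/\tau\to\nabla a_0(\xi_+)$. Under {\rm(M)}, every bicharacteristic is global and $\dot X_1\approx|\xi_0|^2$ on it.
\end{lemma}

\begin{proof}
Points with $\xi=0$ are stationary, so $\Xi$ never vanishes. By (L), the inequality in (M) holds for large $|x|$. On any arc where it holds, $\dot X_1\approx|\Xi|^2$ and
\[
\Big|\frac d{d\tau}\log|\Xi|\Big|\lesssim\jb{X_1}^{-1-\mu}\dot X_1 .
\]
Hence $|\Xi|$ stays between two positive constants and $X_1$ grows linearly. Then $|\dot\Xi|\lesssim\jb\tau^{-1-\mu}$, and the claims follow.
\end{proof}

\subsection{The scattering variables}
Induction in \eqref{defW} shows that $W$ is real and smooth, and that
\begin{equation}\label{hom}
W(\tau,\lambda\xi)=\lambda W(\lambda^2\tau,\xi),\qquad\lambda>0 .
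\end{equation}
Put $\ell_0(\tau,y,\xi)=a_3(y+\nabla_\xi W,\xi)-\p_\tau W$.

\begin{lemma}\label{L:W}
Let $\xi$ range over a compact subset of $\R^n\setminus\{0\}$. There are $\epsilon,\eta>0$ such that, for $\tau\ge0$ and all $\alpha,\beta$,
\begin{gather}
|\p_\xi^\alpha(W-\tau a_0)|\lesssim\jb\tau^{1-\epsilon},\label{W1}\\
|\p_y^\beta\p_\xi^\alpha\ell_0|\lesssim\jb y\jb\tau^{-1-\epsilon}\qquad\text{if }|y|\le\eta\tau+C.\label{W2}
\end{gather}
The limit $(x_+,\xi_+)$ in Theorem \ref{T2} exists.
\end{lemma}

\begin{proof}
Decreasing $\mu$ slightly, we may assume $J\mu<1<(J+1)\mu$. Let $b=a_3-a_0$. We claim that for $0\le j\le J$, with all $\xi$-derivatives,
\[
\p_\tau(W_{j+1}-W_j)=O(\jb\tau^{-(j+1)\mu}).
\]
For $j=0$ the left side is $b(\tau\nabla a_0,\xi)$, and $\nabla a_0\ne0$. Suppose that the claim holds below $j$. Then $W_i-W_{i-1}=O(\jb\tau^{1-i\mu})$ for $i\le j$. So for large $\tau$ the segment joining $\nabla W_{j-1}$ and $\nabla W_j$ lies in $|x|\approx\tau$, and
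\[
\p_\tau(W_{j+1}-W_j)=b(\nabla W_j,\xi)-b(\nabla W_{j-1},\xi)=O(\jb\tau^{-1-\mu}\jb\tau^{1-j\mu}).
\]
Differentiation in $\xi$ does not change these bounds, since each factor $\nabla^kW_i=O(\tau)$ comes with an $x$-derivative of $b$. This proves the claim and \eqref{W1}. For \eqref{W2}, write
\[
\ell_0=b(y+\nabla W,\xi)-b(\nabla W,\xi)+\p_\tau(W_{J+1}-W_J)
\]
and argue in the same way.

Finally, let $Y=X-\nabla W(\tau,\Xi)$. The chain rule shows that $(Y,\Xi)$ is the Hamilton trajectory of $\ell_0$ starting at $(x_0,\xi_0)$. By Lemma \ref{L:flow} and \eqref{W1}, $Y=o(\tau)$. Thus $|\dot Y|\lesssim\jb Y\jb\tau^{-1-\epsilon}$, and $Y$ converges by Gronwall's lemma.
\end{proof}

\subsection{Monotone cutoffs}
Assume also (M), and fix $(x_0,\xi_0)$. Let $\rho=x_1-(x_0)_1+2$, so that $H\rho\approx|\xi|^2$. For large $K$, the function $\varkappa=e^{-K\rho^{-\mu}}|\xi|$ satisfies $H\varkappa\ge0$ on $\{\rho\ge1\}$, because $|H|\xi||\lesssim\rho^{-1-\mu}|\xi|^3$ there.

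\begin{lemma}\label{L:cut}
Given $\eta>0$ and $N$, there are $\chi_0,\dots,\chi_N\in S(1)$ with $\chi_j\ge0$, $H\chi_j\ge0$, and $\chi_j=1$ on $\supp\chi_{j+1}$. They all equal $1$ near the points $(X(\tau),\lambda\Xi(\tau))$ with $\tau\ge0$ and $\lambda$ large. On $\supp\chi_0$,
\[
1\le\rho\approx\jb x,\qquad|\xi|\ge1/\eta,\qquad|x-X(\tau)|\le\eta\rho,\qquad|\hat\xi-\hat\Xi(\tau)|\le\eta,
\]
where $\tau$ is determined by $X_1(\tau)=x_1$.
\end{lemma}

\begin{proof}
On $\{\rho\ge1\}$ let $Z=(Z_1,Z_2)=(x'/\rho-\nabla_{\xi'}a_0/\p_{\xi_1}a_0,\ \hat\xi)$. By (L), along the flow
\[
\frac{dZ}{d\rho}=-\rho^{-1}(Z_1,0)+F(\rho,Z),\qquad|\p_\rho^k\p_Z^\alpha F|\lesssim\rho^{-1-\mu-k}\quad\text{for bounded }Z .
\]
Let $Z^0(\rho)$ be the solution given by our bicharacteristic. It is bounded, and $|\p_\rho^kZ^0|\lesssim\rho^{-k}$. Along the flow, $\frac d{d\rho}|Z-Z^0|^2\le C\rho^{-1-\mu}|Z-Z^0|^2$. Therefore $d=e^{K\rho^{-\mu}}|Z-Z^0|^2$ satisfies $Hd\le0$ on $\{d\le1\}$ if $K$ is large. Take
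\[
\chi_j=f_j(d)\,f_j'(\rho)\,f_j''(\varkappa),
\]
where the three factors denote monotone cutoffs with nested supports. The first is decreasing, equal to $1$ near $0$ and supported near $0$. The second increases from $0$ to $1$ inside $(1,2)$. The third increases from $0$ to $1$ inside a bounded subset of $(1/\eta,\infty)$.
\end{proof}

\section{The microlocal smoothing effect}\label{s:micro}

\subsection{The weighted estimates}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)} in Theorem \ref{T1}]
We may assume $\mu\le\min\{1/2,2\eps\}$. The problem is well posed in every $H^r$ by Remark \ref{R:wp} below. Commuting $A$ with $\jb x^k\jb{\epsilon x}^{-k}$ and using induction on $k$, we see that it preserves $\mathscr S$. Assume first that $u_0\in\mathscr S$.

We start with Kato's estimate. Let $\psi=\exp\big(K\int_0^{x_1}\jb y^{-1-\mu}dy\big)$, and let $\mathcal Q$ be the Hermitian form associated with the quadratic form $\p_{\xi_1}a_3$. Integration by parts gives
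\[
\frac d{dt}(\psi u,u)=-\int\psi'\mathcal Q(\nabla u)+\int\psi\sum\p_1a_{ij}\,\p_iu\,\overline{\p_ju}+O\Big(\int\psi'|u||\nabla u|\Big).
\]
For large $K$, (M) and (L) yield
\begin{equation}\label{kato}
\sup_{0\le t\le T}\|u(t)\|^2+\int_0^T\|\jb x^{-(1+\mu)/2}u\|_1^2\,dt\lesssim\|u_0\|^2 .
\end{equation}

Take the cutoffs of Lemma \ref{L:cut} with $N\ge16s+6$. If $\eta$ is small, \eqref{mom} and the symbol estimates give $|q|\gtrsim\jb x^s$ on the part of $\supp\chi_0$ where $|x|$ is large. For $\alpha,\theta\ge0$ with $\alpha+\theta\le s$, set
\[
m=m_{\alpha,\theta}=e^{-K'\rho^{-\mu}}\rho^\alpha(\rho+\epsilon t\varkappa^2)^\theta .
\]
On $\supp\chi_0$ this is an elliptic symbol of size $\jb x^\alpha(\jb x+t\jb\xi^2)^\theta$. Fix $\epsilon$ so small that $\epsilon\varkappa^2\le H\rho$. Then
\[
(H-\p_t)m\ge c\,m|\xi|^2(\alpha\rho^{-1}+K'\rho^{-1-\mu}).
\]
Let $n_\alpha=\jb\xi\jb x^{-1/2}$ if $\alpha>0$, and $n_0=\jb\xi\jb x^{-(1+\mu)/2}$. With $B=\Op(\chi_jm)^*\Op(\chi_jm)$,
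\[
\frac d{dt}(Bu,u)=\big((\p_tB+i[B,A]+i(A-A^*)B)u,u\big).
\]
The leading symbol of the operator on the right is
\[
(\p_t-H)(\chi_j^2m^2)+\chi_j^2m^2\sum\p_1a_{kl}\,\xi_k\xi_l .
\]
For large $K'$ it is at most $-c\chi_j^2m^2n_\alpha^2$. The remaining terms belong to $S(m^2\jb x^{-2}\jb\xi)$ and are supported in $\supp\chi_j$, modulo smoothing operators. By \eqref{gar},
\begin{equation}\label{comm}
\frac d{dt}\|\Op(\chi_jm)u\|^2+c\|\Op(\chi_jmn_\alpha)u\|^2\lesssim\|\Op(\chi_{j-1}m\jb x^{-1}\jb\xi^{1/2})u\|^2+\|u\|^2 .
\end{equation}

Define
\[
I_j(\alpha,\theta)=\sup_{0\le t\le T}\|\Op(\chi_jm)u\|^2+\int_0^T\|\Op(\chi_jmn_\alpha)u\|^2dt,\qquad\mathcal M=\|\Op(q)u_0\|+\|u_0\|.
\]
Let $\alpha'=(\alpha-\frac18)_+$ and $\theta'=(\theta-\frac18)_+$. Since $\mu\le1/2$,
\[
m_{\alpha,\theta}\jb x^{-1}\jb\xi^{1/2}\lesssim m_{\alpha',\theta'}\jb x^{-3/4}\jb\xi\le m_{\alpha',\theta'}n_{\alpha'} .
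\]
At $t=0$ we have $m\lesssim\jb x^s$. So $\|\Op(\chi_jm)u_0\|\lesssim\mathcal M$, by \eqref{ell} for large $|x|$ and by $L^2$-boundedness for bounded $x$. Integrating \eqref{comm} and using \eqref{ell} again, we get
\[
I_j(\alpha,\theta)\lesssim I_{j-2}(\alpha',\theta')+\mathcal M^2 .
\]
After at most $8s+1$ steps we reach $\alpha=\theta=0$, which is covered by \eqref{kato}. Hence $I_{N-1}(s-\theta,\theta)\lesssim\mathcal M^2$. As $t^\theta\jb x^{s-\theta}\jb\xi^{2\theta}\lesssim m_{s-\theta,\theta}$, both (i) and (ii) follow from \eqref{ell}, with $\chi=\chi_N$.

For general $u_0$, apply this to $u_0^\delta=\psi_0(\delta x)\psi_0(\delta D)u_0\in\mathscr S$, where $\psi_0\in C_c^\infty$ equals $1$ near $0$. The symbols of these regularizers are bounded in $S(1)$. Hence the initial terms $\|\Op(\chi_jm)u_0^\delta\|$ are still $O(\mathcal M)$, uniformly in $\delta$. The estimates pass to the limit by weak lower semicontinuity.
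\end{proof}

\subsection{Characterization of the wave front set}
Fix $t>0$ and a compact set $K\subset\{\xi\ne0\}$ containing a neighborhood of the closure of the curve $(Y,\Xi)$ from Lemma \ref{L:W}. Let $\psi_1\in C_c^\infty(\R^n\setminus\{0\})$ equal $1$ near the $\xi$-projection of $K$. For $0\le\tau\le t/h^2$ put
\[
\widetilde W=\psi_1(\xi)W,\qquad E=e^{i\widetilde W(\tau,hD)/h},\qquad L=Eh^3AE^{-1}-\p_\tau\widetilde W(\tau,hD).
\]
All $\xi$-derivatives of $\widetilde W$ are $O(\jb\tau)$ on $\R^n$. We call an operator \emph{negligible} if it is $O(h^\infty)$ from every $H^{-k}$ to $L^2$, uniformly in $\tau$.

\begin{lemma}\label{L:conj}
There is a symbol $\ell=\psi\ell_0+h\ell_1$ with the following properties. The function $\psi$ is a real cutoff equal to $1$ near $K$. Both $\psi\ell_0$ and $\ell_1$ are $O(\jb\tau^{-1-\epsilon})$ in $C_c^\infty(\R^{2n})$. The operator $\Op_h(b)(L-\Op_h(\ell))$ is negligible whenever $b$ is bounded in $C_c^\infty$ and supported in $K$.
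\end{lemma}

\begin{proof}
We have $h^3A=a_0(hD)+\sum_{|\alpha|\le3}h^{3-|\alpha|}c_\alpha(x)(hD)^\alpha$, where $c_\alpha$ is a symbol in $x$ of order $-\mu-3+|\alpha|$. The kernel of $\Op_h(b)E$ is
\[
(2\pi h)^{-n}\int e^{i((y-x)\cdot\xi+W)/h}\,b(y,\xi)\,d\xi .
\]
By \eqref{W1}, there are $\eta',\tau_0>0$ such that $|y+\nabla W|\ge3\eta'\tau$ near $K$ for $\tau\ge\tau_0$. By nonstationary phase, the kernel is $O((h/\tau)^\infty)$ for $|x|\le2\eta'\tau$. For $\tau\ge\tau_0$ we may therefore cut $c_\alpha$ off in $|x|\le\eta'\tau$, leaving it unchanged in $|x|\ge2\eta'\tau$, at the cost of a negligible error. For all $\tau$ the resulting coefficients $c_\alpha^\tau$ satisfy
\[
|\p^\beta c_\alpha^\tau|\lesssim\jb\tau^{-\mu-3+|\alpha|-|\beta|}\quad\text{on }\R^n .
\]
Write $\widetilde W(\xi)-\widetilde W(\xi')=(\xi-\xi')\cdot\Theta(\xi,\xi')$, where $\Theta$ is the mean of $\nabla\widetilde W$ on the segment from $\xi'$ to $\xi$. On the Fourier side, the kernel of $Ec_\alpha^\tau E^{-1}$ is
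\[
(2\pi h)^{-n}\int e^{-iy\cdot(\xi-\xi')/h}\,c_\alpha^\tau(y+\Theta(\xi,\xi'))\,dy .
\]
The derivatives of $\Theta$ are $O(\jb\tau)$. So this amplitude obeys the same bounds as $c^\tau_\alpha$, with $\beta$ counting only the $y$-derivatives. In the reduction to a left symbol, the remainder after the first term contains a $y$-derivative. Hence the symbol is $c_\alpha^\tau(y+\nabla\widetilde W)+hO(\jb\tau^{-1-\mu})$, with all derivatives. Summing over $\alpha$ gives a symbol equal to $\ell_0+hO(\jb\tau^{-1-\mu})$ near $K$. Multiplying it by $\psi$ causes another negligible error, and \eqref{W2} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $w(\tau)=E(\tau)u(t-h^2\tau)$ is bounded in $H^{-N}$ and solves $(hD_\tau+L)w=0$. We have $w(0)=u(t)$. By \eqref{hom}, $\Op_h(b)w(t/h^2)=\Op_h(b)e^{iW(t,D)}u_0$ if $\supp b\subset K$.

Let $\Phi_\tau$ be the Hamilton flow of $\psi\ell_0$. This Hamiltonian is integrable in $\tau$ with values in $C_c^\infty$. So $\Phi_\tau$ and $\Phi_\tau^{-1}$ are uniformly smooth, and $\Phi_\tau$ converges to a diffeomorphism $\Phi_\infty$ with $\Phi_\infty(x_0,\xi_0)=(x_+,\xi_+)$.

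Let $\chi\in C_c^\infty$ be supported near $(x_0,\xi_0)$. We construct $B(\tau)=\Op_h(b(\tau))$, $b\sim\sum h^jb_j$, such that $b(0)=\chi$ and
\[
\p_\tau B+\frac ih[\Op_h(\ell),B]\quad\text{is negligible}.
\]
Take $b_0=\chi\circ\Phi_\tau^{-1}$. Each further $b_j$ solves a transport equation along $\Phi_\tau$ whose source is bilinear in the derivatives of $\ell$ and of $b_0,\dots,b_{j-1}$. The source is $O(\jb\tau^{-1-\epsilon})$. Hence all the $b_j$ are bounded in $C_c^\infty$ uniformly in $\tau$, and they are supported in $\Phi_\tau(\supp\chi)\subset K$.

By Lemma \ref{L:conj}, $(hD_\tau+\Op_h(\ell))Bw=O(h^\infty)$ in $L^2$. Also $\|\Op_h(\ell)-\Op_h(\ell)^*\|\lesssim h\jb\tau^{-1-\epsilon}$. Gronwall's lemma, applied in both directions of time, gives
\[
\|\Op_h(\chi)u(t)\|\approx\|\Op_h(b(t/h^2))e^{iW(t,D)}u_0\|
\]
up to errors $O(h^\infty)$.

As $h\to0$, $b(t/h^2)$ converges to $\chi\circ\Phi_\infty^{-1}$. If $\chi(x_0,\xi_0)\ne0$, it is bounded away from zero on a fixed neighborhood of $(x_+,\xi_+)$. If $\supp\chi$ is small, it is supported in any prescribed neighborhood of that point. Both implications now follow from \eqref{hell} and \eqref{wf}.
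\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Let $f_j=e^{i2^jx\cdot\xi_+}f(x-x_+)$, with $\hat f\in C_c^\infty$ and $f(0)\ne0$. For $j_0$ large, set
\[
u_0=e^{-iW(t,D)}\sum_{j\ge j_0}j^{-2}2^{-2js}f_j .
\]
By \eqref{hom} and \eqref{W1}, $|\p_\xi^\alpha W(t,\xi)|\lesssim|\xi|^{3-|\alpha|}$ for large $\xi$. So $\|\jb x^ke^{-iW(t,D)}f_j\|\lesssim2^{2jk}$ for integers $k\ge0$, and for real $k\ge0$ by H\"older's inequality. Hence $\jb x^su_0\in L^2$. By \eqref{wf}, $(x_+,\xi_+)\in WF^\sigma(e^{iW(t,D)}u_0)$ for every $\sigma>2s$. Theorem \ref{T2} gives the last assertion.
\end{proof}

\section{The global smoothing effect}\label{s:glob}

Assume (M) and (D$_\nu$), $\nu\ne1$. For $R\ge1$ put
\[
M=R^{(1-\nu)_+},\qquad\omega=R^{-1}+M^{-1}\jb{x_1}^{-\nu},\qquad\phi=\phi_R=\int_0^{x_1}\omega .
\]
The properties we need hold uniformly in $R$:
\[
R^{-1}\le\omega\le2,\qquad|\p_1^k\omega|\lesssim\omega,\qquad|\p^\beta a_{ij}|\lesssim M\omega\ \ (|\beta|\ge1),\qquad\phi\le C\ \text{ for }x_1\le2R .
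\]
For $v=e^\phi u$ the equation becomes $v_t=\cL v$, where $\cL=(\p_1-\omega)A_\phi$ and
\[
A_\phi=e^\phi A_2e^{-\phi}=A_2+Q-\omega^2a_{11},\qquad Q=\sum_j(\omega a_{1j}\p_j+\p_ja_{1j}\omega)=-Q^* .
\]

\begin{proposition}\label{P:S}
The operator $\cL$ generates a semigroup $S(t)$ on $H^1$ which preserves $H^\infty$. For all real $r\le\sigma$ and $0<t\le T$,
\[
\|S(t)\|_{H^r\to H^\sigma}\le C_tR^{s_\nu(r,\sigma)},
\]
with $C_t$ independent of $R$. If $r=\sigma$, it is also independent of $t$.
\end{proposition}

\begin{proof}
In Steps 1 and 2, $v\in C^\infty([0,T];H^\infty)$ solves $v_t=\cL v+Bv$. Here $B$ is independent of $t$ and bounded on every $H^k$, uniformly in $R$. Note that $v_t$ solves the same equation.

\emph{Step 1. Energy inequalities.} Let $w=A_\phi v$ and $J=(1-\Delta)^j$, with $j\in\mathbb N_0$ and $\Delta=\sum\p_i^2$. Split $JA_\phi$ into its symmetric part $\Sigma_j$ and its skew part
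\[
N_j=\tfrac12[J,A_2-\omega^2a_{11}]+\tfrac12(JQ+QJ).
\]
Pair the equation with $Jw$. Since $\re(\p_1w,Jw)=0$, we obtain
\begin{equation}\label{id}
\frac12\frac d{dt}(\Sigma_jv,v)+\re(\omega w,Jw)+\re(v_t,N_jv)=O(\|v\|_{j+1}^2).
\end{equation}
By G\aa rding's inequality we can choose constants $K_j$ so that
\[
E_0=(\Sigma_0v,v)+K_0\|v\|^2\approx\|v\|_1^2,\qquad E_j=(\Sigma_jv,v)+K_jE_0\approx\|v\|_{j+1}^2 .
\]

For $j=0$ we have $N_0=Q$, and we substitute the equation for $v_t$ in \eqref{id}. Up to $O(\|v\|_1^2)$, the second and third terms form a quadratic form of order four in $\sqrt\omega\,v$. Its coefficients are uniformly smooth, and its principal symbol is
\[
a_2\Big(a_2+2\xi_1\sum_ka_{1k}\xi_k\Big)=a_2\,\p_{\xi_1}a_3\gtrsim|\xi|^4 .
\]
Also $\frac d{dt}\|v\|^2=O(\|v\|_1^2)$, because the symmetric part of $\cL$ has order two. Hence
\begin{equation}\label{E0}
E_0'+c\|\sqrt\omega\,v\|_2^2\le CE_0 .
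\end{equation}

For $j\ge1$ we keep $v_t$ as a source. The operator $N_j$ has order $2j+1$, and its coefficients are $O(M\omega)$ with all derivatives. So
\[
|(v_t,N_jv)|\lesssim M\|\sqrt\omega\,v_t\|_{j-1}\|\sqrt\omega\,v\|_{j+2}.
\]
By ellipticity, $\re(\omega w,Jw)\ge c\|\sqrt\omega\,v\|_{j+2}^2-C\|v\|_{j+1}^2$. Therefore
\begin{equation}\label{Ej}
E_j'+c\|\sqrt\omega\,v\|_{j+2}^2\le CM^2\|\sqrt\omega\,v_t\|_{j-1}^2+CE_j .
\end{equation}

\emph{Step 2. Iteration.} We first bound $f=v_t$ by Nash's argument. The equation and \eqref{E0} give $\|f\|_{-2}\lesssim\|v(0)\|_1$. For every $\Lambda>0$,
\[
\|f\|_1^2\le\Lambda^{-2}\|f\|_2^2+\Lambda^6\|f\|_{-2}^2,\qquad\|f\|_2^2\lesssim R\|\sqrt\omega f\|_2^2 .
\]
Apply \eqref{E0} to $f$, and take $\Lambda^2=C'R/t$ with $C'$ large. Then $\frac d{dt}(t^4e^{-Ct}E_0(f))\lesssim R^3\|v(0)\|_1^2$, that is,
\begin{equation}\label{nash}
\|v_t(t)\|_1\lesssim(R/t)^{3/2}\|v(0)\|_1 .
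\end{equation}

Now let
\[
\mathcal N_k(v;t_0)^2=\sup_{t_0\le t\le T}\|v\|_{3k+1}^2+\int_{t_0}^T\|\sqrt\omega\,v\|_{3k+2}^2\,dt .
\]
By \eqref{E0}, $\mathcal N_0(v;0)\lesssim\|v(0)\|_1$. By \eqref{Ej} with $j=3k$,
\[
\mathcal N_k(v;0)\lesssim\|v(0)\|_{3k+1}+M\mathcal N_{k-1}(v_t;0).
\]
Since $\|v_t(0)\|_{3k-2}\lesssim\|v(0)\|_{3k+1}$, induction gives
\begin{equation}\label{A}
\mathcal N_k(v;0)\lesssim M^k\|v(0)\|_{3k+1}.
\end{equation}
Next multiply \eqref{Ej}, again with $j=3k$, by $(t-t_0)^{j+1}e^{-Ct}$. To bound the extra term use
\[
\|v\|_{j+1}^2\le\Lambda^{-2}\|v\|_{j+2}^2+\Lambda^{2j}\|v\|_1^2,\qquad\Lambda^2=C'R/(t-t_0).
\]
With constants depending on $t_0>0$, we find
\[
\mathcal N_k(v;2t_0)\lesssim R^{3k/2}\|v(0)\|_1+M\mathcal N_{k-1}(v_t;t_0).
\]
Apply the induction hypothesis to $v_t$, starting from time $t_0/2$, and use \eqref{nash}. This proves, for every $t_0>0$,
\begin{equation}\label{B}
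\mathcal N_k(v;t_0)\le C_{t_0}(R^{3/2}M)^k\|v(0)\|_1 .
\end{equation}

\emph{Step 3. The adjoint, and existence.} For large $K$, the operator $G=A_\phi^*+K$ is an isomorphism from $H^{k+2}$ onto $H^k$ for all $k$, uniformly in $R$. We have
\[
G^{-1}\cL^*G=(-\p_1-\omega)A_{-\phi}+B,\qquad B=KG^{-1}[A_{-\phi},-\p_1-\omega].
\]
Since $\omega$ is even, the reflection $x\mapsto-x$ turns this into an operator of the kind considered above, with coefficients $a_{ij}(-x)$. So Steps 1 and 2 apply to $\cL^*$, with all Sobolev indices lowered by $2$. In particular, for equivalent inner products, $\cL-C$ is dissipative in $H^1$ and $\cL^*-C$ is dissipative in $H^{-1}$, both on the domain $H^\infty$.

As $\omega\ge1/R$, the operators $\pm\p_1-\omega$ are invertible on every $H^k$. Consequently, if $v$ lies in some Sobolev space and $\cL v$ or $\cL^*v$ lies in $H^k$, then $v\in H^{k+2}$. For large real $z$, a function in $H^{-1}$ annihilating $(z-\cL)H^\infty$ is thus in $H^\infty$, and it vanishes by dissipativity. The same holds with $\cL$ and $\cL^*$ exchanged. By the Lumer--Phillips theorem, the closures of $\cL$ and $\cL^*$ generate semigroups $S(t)$ and $S(t)^*$. In both cases the intersection of the domains of the powers of the generator is $H^\infty$. So data in $H^\infty$ give solutions in $C^\infty([0,T];H^\infty)$.

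\emph{Step 4. Conclusion.} Interpolating between \eqref{E0}, \eqref{A} and \eqref{B}, we get
\[
\|S(t)\|_{H^r\to H^\sigma}\lesssim R^{(\sigma-r)/2}M^{(\sigma-1)/3},\qquad1\le r\le\sigma .
\]
By Step 3 and duality, the bound is $R^{(\sigma-r)/2}M^{(1-r)/3}$ for $r\le\sigma\le1$. For $r<1<\sigma$, write $S(t)=S(t/2)S(t/2)$ and pass through $H^1$.
\end{proof}

\begin{remark}\label{R:wp}
For $u_0\in C_c^\infty$, the solution $u(t)=e^{-\phi_R}S(t)e^{\phi_R}u_0$ does not depend on $R$. Indeed, \eqref{E0} holds whenever $\phi'\in C_b^\infty$ and $\inf\phi'>0$, and we can apply it to the difference of two such solutions with $e^{-\phi}=e^{-\phi_R}+e^{-\phi_{R'}}$. As $R\to\infty$, $\phi_R$ converges locally to a function in $C_b^\infty$. Hence $\|u(t)\|_1\lesssim\|u_0\|_1$ for every $\nu$. If $\nu>1$, we get in the same way $\|u(t)\|_r\lesssim\|u_0\|_r$ for all $r$. Uniqueness in $C([0,T];H^r)$ then follows by duality.
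\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
Take a dyadic partition of unity $\sum_R\psi_R(x_1)=1$, with $\psi_1$ supported in $x_1\le2$ and the other $\psi_R$ in $R/2\le x_1\le2R$. Let $u_R$ be the solution with datum $\psi_Ru_0$. Let $\chi(x_1)$ equal $1$ on $\Omega_a$ and vanish for $x_1\le a-1$. The functions $e^{\phi_R}\psi_R$ and $\chi e^{-\phi_R}$ are bounded in $C_b^\infty$. Proposition \ref{P:S} therefore gives
\begin{equation}\label{piece}
\|\chi u_R(t)\|_{\sigma'}\lesssim R^{s_\nu(r,\sigma')}\|\psi_Ru_0\|_r,\qquad\sigma'\ge r .
\end{equation}
The multipliers $\sum_R\pm R^s\psi_R\jb{x_1}_+^{-s}$ are also bounded in $C_b^\infty$. Averaging over the signs, we get
\[
\sum_RR^{2s}\|\psi_Ru_0\|_r^2\lesssim\|\jb{x_1}_+^su_0\|_r^2 .
\]
Since $s_\nu(r,r)<s$, the series $\sum\chi u_R$ converges in $C([0,T];H^r)$. This defines the solution.

If $\nu<1$ and $\sigma=1$, increase $\sigma$ slightly. Then $s_\nu(r,\cdot)$ is affine, with slope $p>0$, on an interval $[\sigma-\delta,\sigma+\delta]\subset[r,\infty)$. Let $P_\lambda$ be the Littlewood--Paley projections. By \eqref{piece} with $\sigma'=\sigma\pm\delta$,
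\[
\lambda^\sigma\|P_\lambda\chi u_R(t)\|\lesssim\min\{\lambda/R^p,R^p/\lambda\}^\delta\,R^s\|\psi_Ru_0\|_r .
\]
Schur's test in the dyadic variables $\lambda$ and $R$ gives the estimate.
\end{proof}

\section{Optimality of the exponents}\label{s:opt}

Let $n=2$ and $0\le\nu<1$. For large $R$, define $L$ by
\[
e^{3L}=R^{1-\nu}/\log R .
\]
We construct a coefficient $g_R$ and a wave packet whose frequency drops from about $R^{1/2}e^L$ to $R^{1/2}$ and then rises again. We fix a small $\eps>0$, and afterwards a small $\delta>0$, both independent of $R$. In the variables
\[
x_1=R(L+3-z),\qquad x_2=\eps R(y_*-y),\qquad t=\eps^2R^3\tau,
\]
with $y_*$ chosen below, the equation reads
\[
(D_\tau+P)u=0,\qquad P=D_z(\eps^2D_z^2+D_ygD_y).
\]

\subsection{The phase and the coefficient}
We choose the phase first and read off the coefficient. If $\Phi_z,\Phi_y>0$, the eikonal equation $\Phi_z(\eps^2\Phi_z^2+g\Phi_y^2)=1$ holds for
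\[
g=G:=(\Phi_z^{-1}-\eps^2\Phi_z^2)\Phi_y^{-2}.
\]
The rays are then the integral curves of the group velocity
\[
V=(V^1,V^2)=\Big(\frac{1+2\eps^2\Phi_z^3}{\Phi_z},\ \frac{2(1-\eps^2\Phi_z^3)}{\Phi_y}\Big),\qquad V\cdot\nabla\Phi=3 .
\]
The model phase is
\[
\Phi^+=\tfrac32\big(1-e^{-2z}p^{4/9}\big),\qquad p=(1-\tfrac32y)e^{3z},
\]
for $p$ near $1$. Direct computation gives
\begin{equation}\label{model}
\Phi^+_z=e^{-2z}p^{4/9},\qquad\Phi^+_y=e^zp^{-5/9},\qquad G=p^{2/3}-\eps^2e^{-6z}p^2,
\end{equation}
and, along the rays,
\begin{equation}\label{ray}
\frac{dp}{dz}=\frac{9\eps^2p\,(\Phi^+_z)^3}{1+2\eps^2(\Phi^+_z)^3}=O(\eps^2e^{-6z}).
\end{equation}

We take $\Phi=\Phi^+$ for $\eps\le z\le L-\eps$, and $\Phi=-\Phi^+(-z,-y)$ for $z\le-\eps$. Both functions are $z+y+O(z^2+y^2)$, and we glue them on $|z|\le\eps$ with a cutoff in $z/\eps$. For $|z|\le\eps$ and $|y|\le4\eps$ we then have
\[
\nabla\Phi=(1,1)+O(\eps),\qquad G=1+O(\eps),\qquad dy/dz=2+O(\eps).
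\]
The \emph{central ray}, the one through the origin, therefore reaches $z=\eps$ with $p=1+O(\eps^2)$. By \eqref{ray} this persists up to $z=L-\eps$. The situation for $z<0$ is symmetric.

Near $z=L$, put $z=L+z'$ and $y=\frac23(1-e^{-3L})+e^{-3L}y'$. Then
\[
\Phi^+(z,y)=\text{const}+e^{-2L}\Phi^+(z',y').
\]
In the primed variables, and after division of the phase by $e^{-2L}$, the eikonal equation has $\eps^2e^{-6L}$ in place of $\eps^2$. For $g=1$ it has a linear solution $cz'+y'$ with $c=1+O(\eps^2)$. We glue $\Phi^+(z',y')$ to this function on $|z'|\le\eps$, exactly as before. Thus $\Phi$ is affine and $G=1$ for $z\ge L+\eps$, where the rays are parallel lines of slope $(2+O(\eps))e^{-3L}$.

Label each ray by the value $q$ of $y$ at $z=0$. Consider the tube $-L-2\le z\le L+4$, $|q|\le2\delta$, and put $\gamma=\cosh z$. Write $f\in\mathcal S^k$ if $|\p_z^i(\gamma^{-3}\p_y)^jf|\le C_{ij}\gamma^k$ on the tube, uniformly in $R$. The right side of \eqref{ray} is integrable in $z$ with all its derivatives. The gluing regions have bounded length and are uniformly smooth in the variables $(z,y)$ and $(z',y')$, respectively. So for small $\delta$ the tube lies in the region where $\Phi$ was defined, $|G-1|\le1/2$ on it, and
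\begin{equation}\label{sym}
G,q\in\mathcal S^0,\qquad\Phi_z\in\mathcal S^{-2},\qquad\Phi_y\in\mathcal S^1,\qquad\Phi_z\approx\gamma^{-2},\quad\Phi_y\approx\gamma,\quad q_y\approx\gamma^3 .
\end{equation}

Define $g_R=1+\chi_1(q)\chi_2(z+L)(G-1)$, where the cutoff is supported in $|q|<2\delta$, $z>-L-2$, and equals $1$ for $|q|\le\delta$, $z\ge-L-1$. Let $y_*$ be the height of the central ray at $z=L+3$. The rays increase with $z$, so $y\le y_*-e^{-3L}$ on $\supp(g_R-1)$ if $\delta$ is small. Hence, for large $R$,
\begin{equation}\label{supp}
\supp(g_R-1)\subset\{2R\le x_1\le(2L+5)R,\ \ 2\le x_2\le CR\}.
\end{equation}
On this set $|\p_x^\beta g_R|\lesssim(e^{3L}/R)^{|\beta|}\lesssim\jb x^{-\nu|\beta|}$. The coefficient of Theorem \ref{T4} is
\[
g=1+\sum_k(g_{R_k}-1),\qquad R_{k+1}=e^{R_k},\quad R_1\text{ large}.
\]

\subsection{The wave packet}
Let $\lambda\approx R^{3/2}$. We look for an approximate solution, for the coefficient $g_R$, of the form
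\[
U=e^{i(\lambda\Phi-\lambda^3\tau)}\,\beta\,f(\theta,z,q),\qquad\theta=e^{2L}(\Phi-3\lambda^2\tau),\qquad\beta=\Big(\frac{\Phi_zq_y}{V^1}\Big)^{1/2}\approx\gamma^{-1/2}.
\]
Treat $\theta$ as an independent variable and put $\tilde\lambda=\lambda+e^{2L}D_\theta$. Where $g_R=G$, the operator $D_\tau+P$ acts on the amplitude $\beta f$ as
\[
(\tilde\lambda^3-\lambda^3-3\lambda^2e^{2L}D_\theta)+\tilde\lambda^2P_1+\tilde\lambda P_2+P_3 .
\]
The first bracket equals $3\lambda e^{4L}D_\theta^2+e^{6L}D_\theta^3$. By \eqref{sym}, $P_j$ is an operator of order $j$ in $\p_z$ and $\gamma^{-3}\p_y$, with coefficients in $\mathcal S^{2j}$. With $\mathsf g=\operatorname{diag}(\eps^2,G)$,
\[
iP_1b=\p_z(b/\Phi_z)+\Phi_z\big(2\mathsf g\nabla\Phi\cdot\nabla b+b\dv(\mathsf g\nabla\Phi)\big).
\]
For real $b$ this means $(2b/\Phi_z)\,iP_1b=\dv(b^2V/\Phi_z)$. Since $\beta^2V/\Phi_z=(q_y,-q_z)$ is divergence free, $P_1\beta=0$. Hence $iP_1(\beta f)=\beta V^1\p_zf$, the derivative being taken at fixed $q$ and $\theta$.

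Divide by $-i\lambda^2\beta V^1$ and recall that $V^1\approx\gamma^2$. The equation becomes
\[
\p_zf=\epsilon\,\mathcal Rf,\qquad\epsilon=e^{4L}/\lambda,\qquad\epsilon L\lesssim R^{-1/6}.
\]
Here $\mathcal R$ is a differential operator in $(\theta,z,q)$ whose coefficients are uniformly bounded with all derivatives. Take
\[
f=\sum_{k\le K}\epsilon^kf_k,\qquad f_0=\chi(\theta)\chi(q),\qquad f_k=\int_0^z\mathcal Rf_{k-1}\,dz,
\]
where $0\le\chi\in C_c^\infty(-\delta,\delta)$ equals $1$ near $0$. Then $f_k=O(L^k)$ with all derivatives, and $f$ is supported in $|\theta|,|q|\le\delta$. If $K$ is large, $U$ solves the equation up to an error smaller than any prescribed power of $1/R$, in any prescribed Sobolev norm. We call such errors \emph{admissible}.

We say that the packet is \emph{centered at $z_c$} at the time when $\theta$ vanishes at the point $z=z_c$ of the central ray. In the coordinates $(z,q)$ we have $\p_z\Phi=3/V^1\approx\gamma^{-2}$ and $\p_q\Phi=O(\gamma^{-2})$. So for $-L\le z_c\le L+3$ the packet is supported in $|z-z_c|\le C\delta<1/2$, where $g_R=G$. Its support has area $\approx e^{-2L}\gamma(z_c)^{-1}$, and so $\|U\|_{L^2(dz\,dy)}\approx e^{-L}\gamma(z_c)^{-1}$. In the variables $x$ its frequency is comparable to
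\[
\Lambda(z_c)=R^{1/2}\gamma(z_c).
\]
Let $\tilde u$ be $U$ written in the variables $(t,x)$ and multiplied by a suitable constant. When the center is $z_c$,
\begin{equation}\label{norms}
\|\tilde u\|\approx\Lambda(z_c)^{-1},\qquad\|\tilde u\|_k\lesssim\Lambda(z_c)^{k-1}\quad(k\in\R).
\end{equation}
For positive integers $k$ this follows by differentiation. For negative ones it follows by integrating by parts in $y$, since a $y$-derivative of the amplitude costs only $O(e^{2L}/\lambda)$ times $\lambda\Phi_y$. Interpolation gives the other values.

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $R=R_k$ with $k\to\infty$.

(i) Set $z_{\rm in}=-L$ if $r<1$, and $z_{\rm in}=0$ otherwise. Set $z_{\rm out}=L+2$ if $\sigma\ge1$, and $z_{\rm out}=0$ otherwise. Since $r\le\sigma$, they are not both zero. So $\Phi$ increases by an amount $\approx1$ between these two points of the central ray. We can thus choose $\lambda\approx R^{3/2}$ and the origin of time so that the packet is centered at $z_{\rm in}$ at time $0$ and at $z_{\rm out}$ at time $t$. During this time it stays in $R/2\le x_1\le(2L+4)R$, where $g=g_R$.

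Let $u$ be the solution with datum $u_0=\tilde u(0)\in C_c^\infty$. By Duhamel's formula and Remark \ref{R:wp}, $u-\tilde u$ is admissible in $H^1$. Pairing $u(t)$ with $\tilde u(t)$ and using \eqref{norms}, we get
\[
\|u(t)\|_{H^\sigma(\Omega_0)}\gtrsim\frac{\|\tilde u(t)\|^2}{\|\tilde u(t)\|_{-\sigma}}\gtrsim\Lambda(z_{\rm out})^{\sigma-1}.
\]
On the other hand, $\|\jb x^su_0\|_r\lesssim(R\log R)^s\Lambda(z_{\rm in})^{r-1}$. Finally
\begin{equation}\label{ratio}
\frac{\Lambda(z_{\rm out})^{\sigma-1}}{\Lambda(z_{\rm in})^{r-1}}\approx R^{(\sigma-r)/2}e^{L((\sigma-1)_++(1-r)_+)}=R^{s_\nu(r,\sigma)+o(1)},
\end{equation}
which proves (i).

(ii) Now take $z_{\rm out}=L+3$, so that the packet is centered at $x=0$ at time $t$. Let $t_1$ be the time at which it is centered at $L+2$, and put $\Lambda=\Lambda(z_{\rm out})$. As before, $u(t_1)-\tilde u(t_1)$ is admissible. On $[t_1,t]$, $\tilde u$ solves $(D_t-A_0)\tilde u=0$ up to an admissible error. There it has a constant wave vector $\zeta$, with
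\[
|\zeta|\approx\Lambda,\qquad\nabla a_0(\zeta)=|\zeta|^2\big(1+o(1),O(e^{-3L})\big),\qquad(t-t_1)\,\p_{\xi_1}a_0(\zeta)=R .
\]
Fix a nonzero $\psi\ge0$, smooth and compactly supported in the unit disc, and let $F=e^{ix\cdot\zeta}\psi$. At time $t$ we have $f=1+o(1)$ on this disc, and the support of the packet has area $O(R^2)$. By \eqref{norms},
\[
|(\tilde u(t),F)|\gtrsim\Lambda^{-1}R^{-1}.
\]

It remains to check that the terms $g_{R_j}-1$ with $j<k$ do not affect this pairing. For $0\le\varsigma\le t-t_1$, let $v(t-\varsigma)=e^{-i\varsigma A_0}F$. Up to a plane wave factor, this is $e^{-i\varsigma b(D)}\psi$ translated by $\varsigma\nabla a_0(\zeta)$, where $b$ is a cubic polynomial with coefficients $O(\Lambda)$. Let $\mathcal D_\varsigma$ be the disc with center $\varsigma\nabla a_0(\zeta)$ and radius $1+\varsigma\Lambda^{3/2}$. Outside $\mathcal D_\varsigma$, $v$ and its derivatives are $O(\Lambda^{-\infty})$ in $L^2$. For $\varsigma\le\Lambda^{-5/4}$ this follows from Taylor's formula for the exponential. For larger $\varsigma$ it follows from $\|\jb x^Ne^{-i\varsigma b(D)}\psi\|_j\lesssim(1+\varsigma\Lambda)^N$.

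The discs $\mathcal D_\varsigma$ lie in $x_1<2R$. By \eqref{supp}, the part of $\supp(g-1)$ in that half-plane lies in $\{x_1\le\log^2R,\ x_2\ge2\}$. If $\mathcal D_\varsigma$ meets $\{x_1\le\log^2R\}$, then $\varsigma\Lambda^2\lesssim\log^2R$, and on $\mathcal D_\varsigma$
\[
|x_2|\le1+C(e^{-3L}+\Lambda^{-1/2})\log^2R<2 .
\]
So the discs miss $\supp(g-1)$, and $(A^*-A_0)v=O(\Lambda^{-\infty})$ in $L^2$. Consequently $(u,v)$ and $(\tilde u,v)$ are both constant on $[t_1,t]$ up to admissible errors. They agree at $t_1$ up to such an error, so $|(u(t),F)|\gtrsim\Lambda^{-1}R^{-1}$.

Since $\|F\|_{-\sigma}\lesssim\Lambda^{-\sigma}$, the $H^\sigma$ norm of $u(t)$ on the unit disc is at least $c\Lambda^{\sigma-1}/R$. Together with \eqref{ratio}, this proves (ii).
\end{proof}

\section{Open questions}\label{s:fut}

Theorems \ref{T3} and \ref{T4} do not decide the case of equality $s=s_\nu(r,\sigma)$ when $\nu=1$, or when $\nu<1$ and $\sigma=1$. For $\nu<1$ they give the exact exponent on half-spaces. On bounded sets they give the exact rate $6/(5-2\nu)$, but they determine the required weight only up to an additive constant, which is at most $1$. It would be interesting to find this constant, and to know whether the rate $6/5$ persists for quasilinear ZK equations.

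\end{document}
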